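\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\un}{\operatorname{un}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[The Toroidal Volume Conjecture for Nearly Regular Links]{The Toroidal Volume Conjecture for Semi-Regular \\ and Nearly Regular Alternating Links}
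\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boninger conjectured that the toroidal colored Jones polynomials $J^T_n$ of a hyperbolic link in $T^2\times I$ grow at a rate given by its volume, and proved this for the 2-by-2 square weave. We prove the conjecture, with the exact leading term, for alternating links that have an angle structure whose volume exceeds a threshold read from the diagram. This class contains every semi-regular link, hence every square weave and the triaxial link. It also contains links whose geometry does not come from a regular tiling, such as the virtual knot 3.7 and the square weaves with one clasp. The proof rests on a state sum for $J^T_n$ indexed by the lattice points of a polytope of angles.
\end{abstract}

\section{Introduction}

The Volume Conjecture of Kashaev and Murakami--Murakami \cite{k97, mm01} predicts that the colored Jones polynomials of a hyperbolic knot in $S^3$, evaluated at $e^{2\pi i/n}$, grow exponentially at a rate determined by the volume of the complement. Analogues have been proposed for links in $\#_k(S^2\times S^1)$ \cite{c07} and for invariants of 3-manifolds \cite{cy18}. Boninger \cite{b20} introduced the \emph{toroidal colored Jones polynomial} $J^T_n$ of a link $L\subset T^2\times I$ and made the following conjecture. We write $\Vol(L)$ for the volume of $(T^2\times I)\setminus L$.

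\begin{conj}[{\cite[Conj.~1.2]{b20}}]\label{conj}
If $(T^2\times I)\setminus L$ is hyperbolic, then
$$
\lim_{n\to\infty}\frac{2\pi}{n}\log|J^T_n(L;e^{2\pi i/n})|=\Vol(L).
$$
\end{conj}

Boninger proved this for one link, the 2-by-2 square weave $W$ \cite[Thm.~6.2]{b20}. For the larger square weaves $W_{2k,2l}$ he proved the upper bound, and for six further links he gave numerical evidence. We know of no other published proof of a hyperbolic case.

Our first result covers the \emph{semi-regular} links of Champanerkar, Kofman and Purcell \cite{ckp19}. These are the alternating links whose diagram, after its bigons are collapsed, lifts to an edge-to-edge tiling of the plane by regular polygons. They include all square weaves, the triaxial link, and one link for every periodic perfect matching of the hexagonal tiling and every lattice preserving it.

\begin{thm}\label{thm:semi}
For every semi-regular link $L\subset T^2\times I$ there is an explicit constant $C>0$ such that
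\begin{equation}\label{eq:asymp}
|J^T_n(L;e^{2\pi i/n})|=C\,n^{1/2}\exp\Big(\frac{n\Vol(L)}{2\pi}\Big)\big(1+O(1/n)\big).
\end{equation}
In particular, Conjecture \ref{conj} holds for $L$.
\end{thm}

The constant is given in (\ref{eq:const}). It equals $1/32$ for $W$ and $1/(4\sqrt6)$ for the triaxial link.

\subsection*{A Volume Threshold}

Theorem \ref{thm:semi} is a special case of a criterion that does not require knowing the hyperbolic structure. Let $D\subset T^2$ be a reduced, cellular, alternating diagram in which no crossing meets two bigons. Each crossing has four \emph{corners}, and each corner lies in one face. Let $P$ be the polytope of non-negative functions $\theta$ on the corners whose sum at every crossing and in every face is $\pi$. Let $U\subset P$ be the subset on which $0<\theta_j<\pi/2$ for every corner $j$ not in a bigon. With $\Lambda(\theta)=-\int_0^\theta\log|2\sin x|\,dx$, put
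$$
V(\theta)=2\sum_j\Lambda(\theta_j),\qquad V^\partial(D)=\max_{P\setminus U}V .
$$
The complement of the link has a standard ideal triangulation $\mathcal T(D)$, with one tetrahedron for each corner not in a bigon. We recall it in Section 2.3.

\begin{thm}\label{thm:main}
Let $L$ have a diagram $D$ as above. If $\mathcal T(D)$ has an angle structure of volume greater than $V^\partial(D)$, then $L$ is hyperbolic and (\ref{eq:asymp}) holds with the constant $C>0$ given in (\ref{eq:const}).
\end{thm}

The hypothesis holds whenever some angle structure comes close enough to the total volume of the regular bipyramids on the faces (Lemma \ref{lem:gap}). It can be checked by hand, as in the next theorem. To \emph{insert a clasp} is to replace a crossing by two crossings bounding a bigon, keeping the diagram alternating.

\begin{thm}\label{thm:clasp}
Formula (\ref{eq:asymp}) holds for the following links, which have diagrams that are not semi-regular.
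\begin{enumerate}[label=(\alph*)]
\item Any square weave $W_{2k,2l}$, $k,l\geq1$, with one clasp inserted.
\item The knot obtained by inserting a clasp in the two-crossing alternating quotient of the square weave.
\end{enumerate}
\end{thm}

The knot in (b) represents the virtual knot 3.7. It and the triaxial link are two of the numerical examples in \cite[Table~1]{b20}. We do not prove Conjecture \ref{conj} in full, and Section 7 says what is missing.

\subsection*{Comparison with Earlier Methods}

The proof in \cite{b20} rewrites the state sum of $W$ as a sum of non-negative terms. In general the terms cancel exponentially, so we use a saddle point method instead. Our state sum (Theorem \ref{thm:state}) is a toroidal form of Kashaev's \cite{k95, mm01}, which we derive directly from skein theory. The reduction of its states by a counting argument follows Yokota \cite{y00}, and the link between its critical points and gluing equations is due to D.~Thurston \cite{t99} and Yokota. The use of Poisson summation follows Ohtsuki \cite{o16}. Contours have been chosen by convexity and angle structures in \cite{bgp23, wy20}.

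\subsection*{Outline}

Section 2 fixes notation. We prove the state sum in Section 3, locate its saddle point in Section 4, and prove Theorem \ref{thm:main} in Section 5. Section 6 deduces Theorems \ref{thm:semi} and \ref{thm:clasp}, and Section 7 discusses the remaining cases.

\section{Background}

\subsection{The Toroidal Colored Jones Polynomial}

Throughout, $m=n-1$, $A=e^{\pi i/2n}$ and $q=A^4$. For integers $0\leq k\leq y\leq m$ put
$$
(y)!=\prod_{r=1}^y2\sin\frac{\pi r}{n},\qquad \qbin yk=\frac{(y)!}{(k)!\,(y-k)!}.
$$
Then $(y)!\,(m-y)!=n$, so $\qbin mk=1$.

Given a diagram $D\subset T^2$, replace each component by $m$ parallel strands carrying the Jones--Wenzl projector $f_m$, which is defined at this value of $A$ \cite{l97}. Resolve all crossings by the Kauffman relation. Evaluate each contractible circle as $-A^2-A^{-2}$ and each essential circle as $2$. Call the result $\langle D\rangle_n$. The closure of $f_m$ is the Chebyshev polynomial $S_m$, so \cite[Cor.~5.6]{b20} gives
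$$
|J^T_n(L;e^{2\pi i/n})|=|\langle D\rangle_n|.
$$
This holds for both normalizations in \cite{b20}. They differ by the sign $(-1)^m$ in the good unit, which changes all states of a given diagram by one common sign.

\subsection{Corners}

A diagram is \emph{cellular} if its faces are disks, and \emph{reduced} if four distinct faces meet at each crossing of its lift to $\R^2$. Let $D$ be cellular and checkerboard colorable, with $c$ crossings. It has $2c$ edges, $c$ faces and $4c$ corners. Put $\epsilon_j=-1$ if the corner $j$ is cut off by the $A$-smoothing, and $\epsilon_j=1$ otherwise. If $D$ is alternating, $\epsilon_j$ is constant on each face.

A corner $j$ has two \emph{legs}, the over-leg $\ov(j)$ and the under-leg $\un(j)$, which are edges of $D$. Walking around the face with the face on the left, we meet the \emph{first} leg and then the \emph{second}. For a function $x$ on the edges define
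\begin{equation}\label{eq:delta}
(\delta x)_j=x_{\text{first}}-x_{\text{second}}=\pm\epsilon_j\,(x_{\ov(j)}-x_{\un(j)}),
\end{equation}
where the sign $\pm$ does not depend on $j$. The corners are the edges of the medial graph of $D$, and $\delta$ is its coboundary operator. A function on corners is a \emph{cocycle} if it sums to zero at each crossing and in each face. Its \emph{periods} are its signed sums over closed walks in the medial graph.

Give $T^2$ a flat metric and mark a point on each edge. Let $\kappa_j$ be the total turning of the boundary of the face at $j$, from the marked point of the first leg to that of the second. Then $\kappa$ sums to $2\pi$ at each crossing and in each face. Orient the edges as the boundaries of the black faces, and let $\psi_e\in\R$ be a direction angle of $e$ at its marked point. Then
\begin{equation}\label{eq:psi}
\kappa\equiv-\delta\psi\pmod{2\pi}.
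\end{equation}
So the periods of $\kappa$ lie in $2\pi\Z$, and they are constant when the drawing or the flat metric is deformed. Hence $\kappa$ is independent of these choices up to a coboundary.

\subsection{The Stellated Triangulation}

Now let $D$ be as in Theorem \ref{thm:main}. For a corner $j$, let $j^+$ and $j^-$ be the corners of the same face at the other ends of $\ov(j)$ and $\un(j)$. Since $D$ is alternating, $\un(j^+)=\ov(j)$ and $\ov(j^-)=\un(j)$.

We recall the decomposition of \cite{t99, y00}, in the form given in \cite[Lem.~2.6]{ckp19} and \cite{acm20}. Let $\infty_\pm$ be the two ends of $T^2\times I$. Each corner $j$ has an ideal tetrahedron $\Delta_j$ with vertices $\infty_+$, $\infty_-$, a point $X$ on the overpass, and a point $Y$ on the underpass. Its three pairs of opposite edges are as follows.
\begin{itemize}
\item $XY$ is the crossing arc, and $\infty_+\infty_-$ is the vertical axis of the face. We call the dihedral angle here $2\theta_j$.
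\item $X\infty_+$ and $Y\infty_-$ are the upward and downward rays at the crossing of $j$. We call the angle $\gamma_j$.
\item $X\infty_-$ is the downward ray at the crossing of $j^+$, and $Y\infty_+$ is the upward ray at the crossing of $j^-$. We call the angle $\beta_j$.
\end{itemize}
The tetrahedra are glued cyclically around each crossing arc and each axis. The two tetrahedra of a bigon form a pillow. Flattening these pillows gives $\mathcal T=\mathcal T(D)$, in which the two crossing arcs of a bigon become a single edge of degree six.

The link of $\infty_\pm$ is the diagram $D$ with its bigons collapsed and each remaining face coned to its center. The triangle coming from $\Delta_j$ has base $\un(j)$ in the link of $\infty_+$, and base $\ov(j)$ in the link of $\infty_-$. It has angle $\gamma_j$ at the crossing of $j$ and angle $\beta_j$ at the other end of the base. So in the link of $\infty_\pm$, the face at $j$ has interior angle
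\begin{equation}\label{eq:interior}
\gamma_j+\beta_{j^\pm}.
\end{equation}

An \emph{angle structure} is a choice of positive angles with $2\theta_j+\beta_j+\gamma_j=\pi$ and with sum $2\pi$ around every edge of $\mathcal T$. Its volume is $\sum_j\big(\Lambda(2\theta_j)+\Lambda(\beta_j)+\Lambda(\gamma_j)\big)$. The theorem of Casson and Rivin \cite{r94}, \cite[Thm.~1.2]{fg11} states that if an angle structure maximizes volume, then the ideal tetrahedra with these angles glue to give the complete hyperbolic structure.

\section{A State Sum over Corners}

\begin{thm}\label{thm:state}
Let $D$ be cellular and checkerboard colorable, with $c$ crossings. Let $\mathcal U_n$ be the set of non-negative integer functions $u$ on the corners such that $u$ sums to $m$ at each crossing and in each face, and all periods of $u-m\kappa/2\pi$ lie in $n\Z$. Then
$$
\langle D\rangle_n=n^{c+1}\sum_{u\in\mathcal U_n}\ \prod_j\frac{A^{\epsilon_ju_j^2}}{(u_j)!}.
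$$
\end{thm}

\begin{proof}
\emph{Step 1: Oriented loops.} As in \cite{bkw76}, give an oriented curve of total turning $\tau$ the weight $e^{-im\tau/2n}$. Summing over both orientations, a contractible circle gets $2\cos(\pi m/n)=-A^2-A^{-2}$. An essential circle has total turning zero and gets $2$. So these local weights compute $\langle D\rangle_n$.

Place a copy of $f_m$ at the marked point of every edge. On each leg of a crossing, number the strands $p=1,\dots,m$ counterclockwise about the crossing. Record their orientations by $\sigma\in\{\pm1\}^m$, where $+1$ means pointing away from the crossing. For $x\in\R$ put
$$
\phi_x(\sigma)=A^{2x|\sigma|}\rho(\sigma),\qquad |\sigma|=\sum_p\sigma_p,\qquad \rho(\sigma)=A^{\sum_p\sigma_p(p-n/2)}.
$$
Suppose an arc starts at position $p$ of a leg carrying $\phi_x$, turns through $\tau$, and ends at position $p'$ of a leg carrying $\phi_{x'}$. Its two orientations together contribute
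\begin{equation}\label{eq:arc}
2\cos\Big(\frac{\pi}{2n}\big(2x-2x'+p-p'+m\tau/\pi\big)\Big).
\end{equation}
For a turnback we have $x=x'$, $p=p'+1$ and $\tau=\pi$, so (\ref{eq:arc}) vanishes. Thus every turnback annihilates $\phi_x$.

\emph{Step 2: The projector.} We claim that for any $x^0\in\R$,
$$
f_m=\Pi,\qquad\text{where }\ \Pi=\frac1n\sum_{x=x^0}^{x^0+m}\phi_x\otimes\phi_x
$$
and the two factors are read from the two ends of the edge. Passing to the other end reverses the order of the strands and all the signs, so it negates $|\sigma|$ and preserves $\rho(\sigma)$. Hence the entry $\Pi(\sigma,\sigma')$ is $\rho(\sigma)\rho(\sigma')$ if $|\sigma|=|\sigma'|$, and zero otherwise.

Since turnbacks annihilate $\Pi$, we have $\Pi f_m=\Pi$. Each column of $f_m$ is also annihilated by turnbacks, so on each level set of $|\sigma|$ it is a multiple of $\rho$. The sums of $\rho(\sigma)^2$ over these level sets are the coefficients of $\prod_{p=1}^m(1-q^pz)=1+z+\dots+z^m$, so they all equal $1$. Hence $\Pi f_m=f_m$, which proves the claim.

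\emph{Step 3: The crossing weight.} Number the corners of a crossing $1,2,3,4$ cyclically, with $\epsilon_1=\epsilon_3=-1$. By Yamada's formula \cite[Lem.~3.2]{h14}, the cabled crossing with projectors on its legs equals $\sum_{a+b=m}A^{m(a-b)}\qbin ma E_{a,b}$. Here $E_{a,b}$ has $a_j$ nested arcs at corner $j$, with $(a_1,a_2,a_3,a_4)=(a,b,a,b)$.

Label each edge $e$ by $x_e\in x_e^0+\{0,\dots,m\}$, where $x^0=m\psi/2\pi$, and put $u=\delta x+m\kappa/2\pi$. By (\ref{eq:psi}), $u$ is integral, and it sums to $m$ at each crossing and in each face. The $r$th arc at corner $j$ has $p=r$, $p'=n-r$ and $\tau=\kappa_j$. By (\ref{eq:arc}) and Step 2,
\begin{equation}\label{eq:vertex}
\langle D\rangle_n=n^{-2c}\sum_x\prod_{\text{crossings}}T(u),\qquad
T(u)=\sum_{a+b=m}A^{m(a-b)}\prod_{j=1}^4\prod_{r=1}^{a_j}2\sin\frac{\pi(u_j+r)}{n}.
\end{equation}

Write $u=\bar u+nk$ with $0\leq\bar u_j\leq m$, and suppose that $x$ contributes a non-zero term. At each crossing some $a$ then satisfies $\bar u_j+a_j\leq m$ for all $j$, so $\sum\bar u_j\leq2m$. This sum is congruent to $m$ modulo $n$, so it equals $m$. The sum of $\bar u$ in each face is also congruent to $m$, so it is at least $m$. There are as many faces as crossings, so each face sum equals $m$.

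Thus $k$ is a cocycle. Replacing $u$ by $\bar u$ multiplies $T$ by $(-1)^{m(k_1+k_3)}=(-1)^{m(k_2+k_4)}$. The product of these signs over all crossings is $(-1)^{m\sum k_j}$, where $j$ runs over the corners of the black faces, and so it equals $1$. We have $\bar u\in\mathcal U_n$. Conversely, each element of $\mathcal U_n$ determines $x$ modulo $n$ up to an additive constant, so it arises from exactly $n$ labellings.

\emph{Step 4: Summation.} Let $u\in\mathcal U_n$ and put $v_j=m-u_j-a_j$. The product over $r$ in (\ref{eq:vertex}) is $n/((u_j)!\,(v_j)!)$ if $v_j\geq0$, and zero otherwise. The three numbers
$$
M=v_1+v_2=u_3+u_4,\qquad M'=v_3+v_4=u_1+u_2,\qquad K=v_2+v_3=u_1+u_4
$$
do not depend on $a$, and $M+M'=m$. Using $a-b=v_2-v_3+u_2-u_3$, one finds
$$
m(a-b)=2(v_2M'-v_3M)+\sum_{j=1}^4\epsilon_ju_j^2 .
$$
Since $(M)!\,(M')!=n$, this gives
$$
T(u)=n^3\prod_{j=1}^4\frac{A^{\epsilon_ju_j^2}}{(u_j)!}\sum_{v_2+v_3=K}q^{(v_2M'-v_3M)/2}\qbin M{v_2}\qbin{M'}{v_3}.
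$$
By the $q$-Vandermonde identity the last sum is $\qbin mK=1$. The total power of $n$ is $n^{-2c}\cdot n\cdot n^{3c}=n^{c+1}$.
\end{proof}

\section{The Geometric Saddle Point}

In this section and the next, $D$ is as in Theorem \ref{thm:main}. The set $U$ is convex and open in the affine space of functions with sum $\pi$ at each crossing and in each face. All coordinates, including those in bigons, lie in $(0,\pi)$ on $U$. Extend $\Lambda$ holomorphically to the strip $0<\re\vartheta<\pi$. For $\vartheta=\theta+it$, with $\theta\in U$ and $t$ a real cocycle, define
$$
S(\vartheta)=\sum_j\Big(\Lambda(\vartheta_j)+\frac i2\epsilon_j\vartheta_j^2\Big),\qquad
S_j=\frac{\partial S}{\partial\vartheta_j}=-\log(2\sin\vartheta_j)+i\epsilon_j\vartheta_j .
$$
Thus $2\re S(\theta)=V(\theta)$. Put
$$
z_j=e^{2i\vartheta_j},\qquad \log w_j=\frac{\pi i}2-\epsilon_jS_j,\qquad b_j=\im(\log w_j-\log w_{j^+}).
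$$
Then $w_j=1-1/z_j$ if $\epsilon_j=1$, and $w_j=1/(1-z_j)$ if $\epsilon_j=-1$. For an edge $e$, let $\partial_eS$ be the derivative of $S$ along the coboundary of the indicator function of $e$. By (\ref{eq:delta}),
\begin{equation}\label{eq:partial}
\partial_eS=\pm\sum_{j:\,\ov(j)=e}(\log w_j-\log w_{j^+}),
\end{equation}
a sum over two corners.

\begin{lemma}\label{lem:convex}
The function $\re S(\theta+it)$ is convex in $t$ and has negative definite Hessian in $\theta\in U$. Moreover, $|\im\partial_eS|\leq2\pi-4\min_j\theta_j$ for every edge $e$.
\end{lemma}

\begin{proof}
We have $\Lambda''=-\cot$, and $\re\cot\vartheta_j>0$ when $0<\theta_j<\pi/2$. The two corners of a bigon have $\vartheta_{j^+}=\pi-\vartheta_j$, so their $\Lambda$-terms cancel. The real parts of the quadratic terms are affine in $\theta$ and affine in $t$. A cocycle supported on the bigons is zero, because no crossing meets two bigons. This proves the first statement.

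If $j$ is not in a bigon, then $\im\log w_j$ is an angle of the triangle $0,1,z_j$ and lies in $(0,\pi-2\theta_j)$. If $j$ is in a bigon, then $b_j=\pi-2\theta_j$. In both cases $|b_j|\leq\pi-2\min_k\theta_k$. Now apply (\ref{eq:partial}).
\end{proof}

\begin{prop}\label{prop:saddle}
Suppose $\mathcal T$ has an angle structure of volume greater than $V^\partial(D)$. Then $L$ is hyperbolic, and there is a point $\vartheta^0=\theta^0+it^0$ with $\theta^0\in U$ and $V(\theta^0)\geq\Vol(L)>V^\partial(D)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $dS(\vartheta^0)$ vanishes on coboundaries;
\item $\re dS(\vartheta^0)$ vanishes on all real cocycles;
\item $t^0$ and $\theta^0-\kappa/2$ are coboundaries;
\item $2\re S(\vartheta^0)=\Vol(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a point in the closure of the set of angle structures. Define $\theta_j$ at the corners of bigons by requiring the sum $\pi$ at each crossing. The equation at the edge of degree six shows that $\theta\in P$. By concavity of $\Lambda$ on $[0,\pi/2]$, or directly when $\beta_j+\gamma_j$ is fixed and $\sin\beta_j=\sin\gamma_j$ is the only critical point, the tetrahedron with a given $\theta_j$ is largest when $\beta_j=\gamma_j$. So
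$$
\Lambda(2\theta_j)+\Lambda(\beta_j)+\Lambda(\gamma_j)\leq\Lambda(2\theta_j)+2\Lambda(\pi/2-\theta_j)=2\Lambda(\theta_j),
$$
and the volume is at most $V(\theta)$.

At a maximum of the volume on the closure, we therefore have $V(\theta)>V^\partial(D)$, and so $\theta\in U$. Hence no angle equals $\pi$. If some angle were zero, the volume would have derivative $+\infty$ in the direction of any angle structure. So the maximum is an angle structure, and by Casson--Rivin it gives the complete hyperbolic structure. Call its angle vector $\theta^0$.

Corners with opposite $\epsilon_j$ give tetrahedra that are mirror images of each other. So for one of the two orientations of $T^2\times I$ the following holds for all $j$: if $z_j$ is the shape of $\Delta_j$ at the crossing arc, then $w_j$ is its shape at the edges with angle $\beta_j$. Use this orientation, and write $z_j=e^{2i\vartheta^0_j}$ with $\re\vartheta_j^0=\theta^0_j$.

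At a corner of a bigon, define $\vartheta^0_j$ by requiring the sum $\pi$ at the crossing. Five edges of this $\Delta_j$ are edges of $\mathcal T$. The cross-ratios around a crossing arc multiply to $1$, so the four vertices of a lift of $\Delta_j$ to $\mathbb H^3$ have cross-ratio $e^{2i\vartheta_j^0}\neq1$. They are therefore distinct, and we may treat all corners alike. The gluing equations show that $t^0$ is a cocycle.

(a) A meridian around the edge $e$ passes through the four tetrahedra in (\ref{eq:partial}). In the two at the overpass end of $e$, it turns about the downward ray at the underpass end. In the other two, it turns about the upward ray at the overpass end. These rays lie on opposite sides of the meridian. So $\exp(\partial_eS)$ is the derivative of the holonomy of the meridian or its inverse, and it equals $1$ by completeness. Since $|\im\partial_eS|<2\pi$, we get $\partial_eS=0$.

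(b) Choose horoballs at the cusps, and let $\ell$ denote signed length between horoballs. In a cusp triangle of $\Delta_j$, the side opposite the angle at an edge $E$ has length proportional to $\exp\frac12(\ell(E)+\ell(E'))$, where $E'$ is the opposite edge. This gives
\begin{align}
2\re S_j&=\ell(X\infty_+)+\ell(Y\infty_-)-\ell(XY)-\ell(\infty_+\infty_-),\label{eq:len1}\\
2\epsilon_j\log|z_j|&=\big(\ell(X\infty_+)-\ell(X\infty_-)\big)-\big(\ell(Y\infty_+)-\ell(Y\infty_-)\big).\label{eq:len2}
\end{align}
The first three terms of (\ref{eq:len1}) depend only on the crossing of $j$, and the last depends only on its face. This proves (b).

(c) Let $\mu_e$ be the length of the upward ray at the overpass end of $e$ minus the length of the downward ray at its underpass end. The right side of (\ref{eq:len2}) is $\mu_{\ov(j)}-\mu_{\un(j)}$. Since $\log|z_j|=-2t^0_j$, equation (\ref{eq:delta}) shows that $t^0$ is a coboundary.

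By completeness the links of $\infty_\pm$ are flat tori, and $D$ is drawn on each with straight edges. Let $\kappa^\pm$ be the turning functions of these two drawings. By (\ref{eq:interior}),
$$
\kappa^+_j=2\theta^0_j+b_j,\qquad \kappa^-_j=2\theta_j^0-b_{j^-}.
$$
These formulas also hold in a bigon, where both sides equal $\pi$. The two corners with over-leg $e$ have opposite $\epsilon_j$ and, by (a), opposite $b_j$. So $y_e=\epsilon_jb_j$ depends only on $e=\ov(j)$. Hence
$$
\kappa_j^++\kappa_j^--4\theta^0_j=\epsilon_j(y_{\ov(j)}-y_{\un(j)}),
$$
which is a coboundary. By Section 2.2, $\kappa^\pm-\kappa$ are also coboundaries, and (c) follows.

(d) The signed volume of the tetrahedron of shape $z_j$ is
$$
2\re\big(\Lambda(\vartheta_j)+\tfrac i2\epsilon_j\vartheta_j^2\big)+2t_j\im S_j .
$$
Indeed, both quantities equal $2\Lambda(\theta_j)$ at $t_j=0$, and both have $t_j$-derivative $-2t_j\re\cot\vartheta_j$. The two volumes in a bigon cancel. Summing over $j$ gives $\Vol(L)=2\re S(\vartheta^0)+2\im dS(\vartheta^0)(t^0)$, and the last term vanishes by (a) and (c).
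\end{proof}

\section{Asymptotics of the State Sum}

We first interpolate the factorials. For integers $0\leq y\leq m$,
\begin{equation}\label{eq:interp}
\frac1{(y)!}=n^{-1/2}\exp\bigg(\frac n2\int_\R\Lambda\Big(\frac\pi n\big(y+\tfrac12+i\tau\big)\Big)\frac{d\tau}{\cosh^2\pi\tau}\bigg).
\end{equation}
To see this, apply the residue theorem with the kernel $\pi^2/\sin^2\pi w$ on the strip $|\re w|\leq\frac12$. It shows that the exponent decreases by $\log(2\sin(\pi y/n))$ from $y-1$ to $y$. So the two sides agree up to a constant factor. The identities $(y)!\,(m-y)!=n$ and $\Lambda(\pi-\vartheta)=-\Lambda(\vartheta)$ show that this factor is $1$.

The right side of (\ref{eq:interp}) is holomorphic in $y$. Substituting $u=m\vartheta/\pi$, we obtain a holomorphic function $G_n(\vartheta)$ that interpolates the summand of Theorem \ref{thm:state}. By Taylor expansion,
\begin{equation}\label{eq:G}
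G_n(\vartheta)=n^{-2c}\big(a(\vartheta)+O(1/n)\big)e^{nS(\vartheta)/\pi},\qquad
a(\vartheta)=\prod_j(2\sin\vartheta_j)^{\vartheta_j/\pi-1/2}e^{-i\epsilon_j\vartheta_j^2/\pi},
\end{equation}
uniformly on compact sets with $\re\vartheta\in U$. On all of $P$, comparing $\log\,(y)!$ with an integral gives the cruder bound
\begin{equation}\label{eq:crude}
|G_n(\theta)|\leq n^{O(1)}e^{nV(\theta)/2\pi}\qquad(\theta=\pi u/m,\ u\in\mathcal U_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a quantity \emph{negligible} if it is $O(e^{n\lambda'/2\pi})$ for some $\lambda'<\Vol(L)$. Fix $\lambda$ with $V^\partial(D)<\lambda<\Vol(L)$. The set $\{\theta\in P:V(\theta)\geq\lambda\}$ is a compact subset of $U$ that contains $\theta^0$. Choose a smooth function $\chi$ with compact support in $U$ that equals $1$ near this set. By (\ref{eq:crude}), multiplying the summand of Theorem \ref{thm:state} by $\chi(\pi u/m)$ causes a negligible error.

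Group the states according to the periods of $\theta-\kappa/2$. These periods lie in $(\pi n/m)\Z$ and are bounded on $P$, so the number of groups is bounded. The group with zero periods occurs, by (\ref{eq:psi}). By Proposition \ref{prop:saddle}(c), the affine space of that group contains $\theta^0$. The affine spaces of the other groups stay a definite distance away from $\theta^0$.

Fix an edge $e_0$ and put $d=2c-1$. Parametrize one group by $\theta=\theta_*+\delta\xi$, where $\xi_{e_0}=0$ and the remaining coordinates of $\xi$ range over $(\pi/m)\Z^d$. By Poisson summation, the group contributes
\begin{equation}\label{eq:poisson}
n^{c+1}\Big(\frac m\pi\Big)^d\sum_{l\in\Z^d}\int_{\R^d}\chi\,g_l\,d\xi,\qquad g_l=G_n\,e^{2im\,l\cdot\xi}.
\end{equation}
For $y\in\R^d$ and $g$ holomorphic, put $I_yg(\xi)=\int_0^1g(\xi+isy)\,ds$. Then $g(\xi+iy)-g(\xi)=i\,\partial_yI_yg(\xi)$, and integration by parts gives
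\begin{equation}\label{eq:shift}
\int\chi\,g=\int\chi\,g(\cdot+iy)+i\int(\partial_y\chi)\,I_yg .
\end{equation}

\emph{The terms with $l\neq0$.} Choose $\eta>0$ with $4\min_j\theta_j\geq2\pi\eta$ on the support of $\chi$. Choose $e$ so that $|l_e|$ is the largest coordinate of $l$ in absolute value, and write $|l|=|l_e|$. Let $y$ have $e$-coordinate $R\operatorname{sgn}l_e$ and all other coordinates zero, where $R$ is a large constant. By Lemma \ref{lem:convex} and (\ref{eq:G}), for large $n$ and $0\leq s\leq d+1$,
\begin{align*}
|g_l(\xi+isy)|&\leq C_1\exp\Big(\frac{nV(\theta)}{2\pi}+\big(2n(1-\eta)-2m|l|\big)sR\Big)\\
&\leq C_1\exp\Big(\frac{nV(\theta)}{2\pi}-\eta n|l|sR\Big).
\end{align*}
Apply (\ref{eq:shift}) $d+1$ times, each time to the last integral obtained. The shifted integrals are $O(\exp(n\max_PV/2\pi-\eta n|l|R))$. The remaining integral is supported where $V<\lambda$, so it is $O(e^{n\lambda/2\pi}(n|l|)^{-d-1})$. These bounds are uniform in $l$. For $R$ large, their sum over all $l\neq0$ is negligible.

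\emph{The term with $l=0$.} By Proposition \ref{prop:saddle}(c) we can choose $y$ with $\delta y=t^0$. By Lemma \ref{lem:convex} and Proposition \ref{prop:saddle}(b),(d), the function $2\re S(\theta+it^0)$ on $U$ has a unique maximum, at $\theta^0$, with value $\Vol(L)$.

On the support of $d\chi$, both $2\re S(\theta)$ and $2\re S(\theta+it^0)$ are therefore bounded by a constant less than $\Vol(L)$. By convexity in $t$, the same bound holds for $2\re S(\theta+ist^0)$ with $0\leq s\leq1$. So the last integral in (\ref{eq:shift}) is negligible. The shifted integral is also negligible, except for the group with zero periods.

For that group, the contour passes through $\vartheta^0$, which is a critical point of $S$ by Proposition \ref{prop:saddle}(a). The Hessian of $S$ in the coordinates $\xi$ is $-H$, where $H$ is the $d\times d$ matrix of the quadratic form
$$
\sum_j(\cot\vartheta^0_j-i\epsilon_j)\,(\delta\xi)_j^2 .
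$$
By Lemma \ref{lem:convex} the real part of $H$ is positive definite, so $\det H\neq0$. Laplace's method, with (\ref{eq:G}) and (\ref{eq:poisson}), gives
$$
\langle D\rangle_n=n^{c+1}\,n^{-2c}\,(2n)^{d/2}\,\frac{a(\vartheta^0)}{\sqrt{\det H}}\,e^{nS(\vartheta^0)/\pi}\big(1+O(1/n)\big).
$$
Since $d=2c-1$, this is (\ref{eq:asymp}) with
\begin{equation}\label{eq:const}
C=\frac{2^{c-1/2}\,|a(\vartheta^0)|}{|\det H|^{1/2}}>0. \qedhere
\end{equation}
\end{proof}

\section{The Volume Conjecture for Semi-Regular Links and Clasped Weaves}

Let $B_d=2d\,\Lambda(\pi/d)$, the volume of the regular ideal bipyramid over a $d$-gon. Following \cite{ckp19}, put $\operatorname{vol}^\lozenge(D)=\sum_FB_{d_F}$, where $d_F$ is the number of sides of the face $F$. For $d\geq3$ define
$$
h_d(\theta)=2\Lambda(\theta)+2(d-1)\Lambda\Big(\frac{\pi-\theta}{d-1}\Big),\qquad \Gamma_d=B_d-\max\{h_d(0),h_d(\pi/2)\}.
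$$
Let $\vtet=1.01494\ldots$ and $\voct=3.66386\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. Then
$$
\Gamma_3=0.197\ldots,\qquad \Gamma_4=\voct-3\vtet=0.619\ldots,\qquad \Gamma_5=1.059\ldots,\qquad \Gamma_6=1.102\ldots.
$$

\begin{lemma}\label{lem:gap}
Each $\Gamma_d$ is positive, and $V^\partial(D)\leq\operatorname{vol}^\lozenge(D)-\min_F\Gamma_{d_F}$, where $F$ runs over the faces that are not bigons.
\end{lemma}

\begin{proof}
We use the classical fact that $\sum_{j=1}^d\Lambda(\theta_j)$ is strictly concave on the open simplex $\sum\theta_j=\pi$ for $d\geq3$. To check it, we need $\sum x_j^2\cot\theta_j>0$ for non-zero $x$ with $\sum x_j=0$. If all $\theta_j\leq\pi/2$, this holds because at most one cotangent vanishes. If $\theta_1>\pi/2$, it follows from
$$
x_1^2\leq\sum_{j>1}\tan\theta_j\cdot\sum_{j>1}x_j^2\cot\theta_j\qquad\text{and}\qquad\sum_{j>1}\tan\theta_j<\tan(\pi-\theta_1).
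$$

By concavity and symmetry, a $d$-gon with one corner equal to $\theta$ contributes at most $h_d(\theta)$ to $V$. The function $h_d$ is strictly concave, with maximum $B_d$ at $\pi/d<\pi/2$. So a face with a corner equal to $0$ or at least $\pi/2$ contributes at most $B_d-\Gamma_d$. Bigons contribute $B_2=0$.
\end{proof}

The following construction supplies the angle structures we need.

\begin{lemma}\label{lem:angles}
Assign positive numbers $\theta_j$ to the corners not in bigons. Suppose they sum to $\pi$ in each face that is not a bigon, to $\pi$ at each crossing without a bigon, and to $\pi/2$ at each crossing with a bigon. Let $\beta_j>0$ be constant on each face, and suppose $\gamma_j=\pi-2\theta_j-\beta_j>0$. Then these angles form an angle structure.
\end{lemma}

\begin{proof}
The equations at crossing arcs and axes hold by hypothesis. By (\ref{eq:interior}), each vertical ray at a crossing receives $\pi-2\theta_j$ from each corner $j$ there that is not in a bigon. The total is $4\pi-2\pi$ or $3\pi-\pi$.
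\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
A semi-regular diagram is reduced and cellular, and no crossing meets two bigons \cite[Sec.~3]{ckp19}. In a face with $d\geq3$ sides, take $\theta_j=\pi/d$ and $\beta_j=\gamma_j=\pi/2-\pi/d$. The interior angles $\pi-2\pi/d$ of the tiling sum to $2\pi$ at each vertex, so Lemma \ref{lem:angles} applies. This is the angle structure of \cite[Thm.~3.5]{ckp19}, and its volume is $\operatorname{vol}^\lozenge(D)$. That exceeds $V^\partial(D)$ by Lemma \ref{lem:gap}, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{rmk}
For a semi-regular link, $\vartheta_j^0=\pi/d_F$, so $|a(\vartheta^0)|=\prod_F(2\sin(\pi/d_F))^{1-d_F/2}$. By the matrix-tree theorem, $2c\det H$ is the product of the non-zero eigenvalues of the Laplacian of the medial graph with weights $\cot\vartheta^0_j-i\epsilon_j$.

For $W$ these eigenvalues are $8$, $4\pm4i$ and four copies of $4$, which gives $C=1/32$. For the triaxial link their moduli are $4,4,4\sqrt3,4\sqrt3,8$, which gives $C=1/(4\sqrt6)$. For the triaxial link at $n=100$, the leading term of (\ref{eq:asymp}) gives $\frac{2\pi}n\log|J_n^T|\approx10.151$. The value computed in \cite[Table~1]{b20} is $10.152$.
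\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:clasp}]
In both parts every face has $2$, $4$, $5$ or $6$ sides. By Lemma \ref{lem:gap} it suffices to find an angle structure of volume greater than $\operatorname{vol}^\lozenge(D)-\Gamma_4$. We use Lemma \ref{lem:angles} and list the angles $2\theta_j$ in degrees.

(a) The two faces along the sides of the clasp are pentagons. In each, use the angles $54,54,81,90,81$ in cyclic order, with the first two at the clasp, and take $\beta=54$. In each of the two squares at the ends of the clasp, use $72,99,90,99$, with the first at the clasp, and take $\beta=45$. In all other squares use $90$ at every corner and take $\beta=45$.

At each crossing of the clasp the sum is $54+54+72=180$. At every other crossing the angles $81$ and $99$ occur in pairs, so the sum is $360$. Each pentagon has volume $4.803\ldots$, against $B_5=4.986\ldots$. Each end square has volume $3.592\ldots$, against $B_4=3.663\ldots$. The other squares have volume $B_4$. The total deficit is less than $0.52$, and so less than $\Gamma_4$.

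(b) The faces are a bigon, a square and a hexagon. Use the angle $45$ at the four corners of the hexagon that lie on the clasp, use $90$ at the other six corners, and take $\beta=45$ in both faces. All ten tetrahedra then have angles $90,45,45$. The volume is $\frac52\voct=9.159\ldots$, while $\operatorname{vol}^\lozenge(D)-\Gamma_4=9\vtet=9.134\ldots$.
\end{proof}

\section{Toward the Full Conjecture}

Conjecture \ref{conj} remains open in general. Theorem \ref{thm:state} applies to every cellular checkerboard colorable diagram, but Theorem \ref{thm:main} says nothing about non-alternating diagrams or about twist regions with more than two crossings.

The volume hypothesis is used twice. It forces $\mathcal T(D)$ to be geometric, and it lets us discard the states outside $U$ by taking absolute values. When $V^\partial(D)\geq\Vol(L)$, the conjecture would require cancellation among those states. The convexity in Lemma \ref{lem:convex} is not available outside $U$, and we have not been able to prove this cancellation, even when $\mathcal T(D)$ is geometric.

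\end{document}
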